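\documentclass{amsart}

\title{An Elementary Proof of the Liv\v{s}ic Theorem for Banach Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liv\v{s}ic theorem, Banach ring, closing property}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\si}{\sigma}
\newcommand{\ee}{\varepsilon}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Grabarnik and Guysinsky. Over a transitive homeomorphism with the closing property, a H\"older cocycle with values in the invertible elements of a Banach ring is a H\"older coboundary provided that it is trivial on periodic orbits. The proof uses no ergodic theory. By the pigeonhole principle, a fixed proportion of every long orbit segment follows a periodic orbit, and this forces the exponential growth rate of the cocycle to be zero.
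\end{abstract}

\maketitle

\section{Introduction}

Let $\si$ be a homeomorphism of a compact metric space $X$, and let $G$ be a metric group with identity $\one$. The \emph{cocycle} generated by a map $a:X\to G$ is the unique family $a(n,x)$ with $a(1,x)=a(x)$ and
$$a(n+k,x)=a(n,\si^kx)\,a(k,x)\qquad(n,k\in\mz,\ x\in X).$$
Thus $a(n,x)=a(\si^{n-1}x)\cdots a(x)$ and $a(-n,x)=a(n,\si^{-n}x)^{-1}$ for $n>0$. One calls $a$ a \emph{coboundary} if $a(x)=t(\si x)t(x)^{-1}$ for a H\"older map $t:X\to G$. In that case the \emph{periodic obstructions vanish}:
\begin{equation}\label{poc}
a(n,p)=\one\quad\text{whenever }\si^np=p,\ n>0.
\end{equation}

The converse, for real-valued H\"older cocycles over transitive Anosov systems, is due to Liv\v{s}ic \cite{L1,L2}. For noncommutative groups the difficulty is to control the growth of $a(n,x)$. Such control was at first assumed, as in \cite{LW,PW} and, for Banach algebras, in \cite{BN}. Kalinin \cite{Ka} deduced it from \eqref{poc} for matrix cocycles by means of the Oseledets theorem. Grabarnik and Guysinsky \cite{GG} then treated Banach rings. Their proof of subexponential growth combines the ergodic theorems of Birkhoff and Kingman, Schreiber's variational formula \cite{S} and a lemma of Karlsson and Margulis \cite{KM}. For the construction of $t$ they quote a separate theorem.

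The later approaches known to us also go through invariant measures. Kalinin and Sadovskaya \cite{KS} approximate the extreme Lyapunov exponents of operator cocycles by periodic data, using Lyapunov norms and \cite{KM}. Zou and Cao \cite{ZC} recover the Liv\v{s}ic theorem for operator cocycles over Anosov diffeomorphisms from a nonuniform version and a regularity theorem. The recent simplification of periodic approximation in \cite{BLR} concerns matrix cocycles that are assumed to have holonomies, and it uses the Oseledets theorem.

Here we prove the theorem of \cite{GG} from the pigeonhole principle and two telescoping sums. The setting is as follows.

\begin{definition}\label{closing}
The homeomorphism $\si$ has the \emph{closing property} if there are $\delta_0,\lambda,c>0$ such that, whenever $n>0$ and $\dist(x,\si^nx)\le\delta_0$, some point $p=\si^np$ satisfies
$$\dist(\si^kx,\si^kp)\le c\,\dist(x,\si^nx)\,e^{-\lambda\min(k,n-k)}\qquad(0\le k\le n).$$
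It is \emph{transitive} if some orbit $\{\si^nx_0:n\in\mz\}$ is dense.
\end{definition}

This is the form of the closing property used in \cite{KS}. The form in \cite{GG} asks for a third point $z$ such that the distances from $\si^kz$ to $\si^kp$ and to $\si^kx$ are at most a constant multiple of $\dist(x,\si^nx)$ times $e^{-\lambda k}$ and $e^{-\lambda(n-k)}$, respectively. It implies ours by the triangle inequality.

\begin{definition}
A \emph{Banach ring} is an associative ring $B$ with unit $\one$, together with a subadditive and submultiplicative function $\|\cdot\|:B\to[0,\infty)$ for which $\|g-h\|$ is a complete metric. Its group of invertible elements is $B^\times$.
\end{definition}

\begin{main}[Grabarnik--Guysinsky]
Let $\si$ be a transitive homeomorphism of a compact metric space $X$ with the closing property, and let $B$ be a Banach ring. For every $\alpha$-H\"older map $a:X\to B^\times$ satisfying \eqref{poc} there is an $\alpha$-H\"older map $t:X\to B^\times$ with
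$$a(x)=t(\si x)\,t(x)^{-1}\qquad(x\in X).$$
\end{main}

We keep the plan of \cite{Ka,GG}: first subexponential growth, then Liv\v{s}ic's extension from a dense orbit. Comparing only part of an almost closed orbit with a periodic one, through a telescoping sum, is also done in \cite{GG,KS}. What appears to be new is the argument of Section~\ref{s3}. We discard \emph{both} ends of the almost closed orbit, so that the error of the comparison is exponentially smaller than the a priori bound on the cocycle. The resulting estimate holds for every almost closed orbit, and so there is no need to select typical points or good times. Section~\ref{s4} is a compact version of the classical second step.

\section{Growth Rate of a Cocycle}\label{s2}

From now on $\si$ has the closing property and $a:X\to B^\times$ is $\alpha$-H\"older and satisfies \eqref{poc}. We exclude the trivial case $B=\{0\}$. To handle elements and their inverses together we use, as in \cite[Section 4]{GG}, the quantities
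$$|g|=\max(\|g\|,\|g^{-1}\|),\qquad D(g,h)=\max(\|g-h\|,\|g^{-1}-h^{-1}\|).$$
For $g,h,u\in B^\times$ the axioms give $|g|=|g^{-1}|\ge1$, $|gh|\le|g|\,|h|$, and
\begin{equation}\label{rules}
\begin{gathered}
|g|\le|h|+D(g,h),\\
D(ug,uh)\le|u|\,D(g,h),\qquad D(gu,hu)\le|u|\,D(g,h).
\end{gathered}
\end{equation}
The metric $D$ on $B^\times$ is complete, because $g_n\to g$ and $g_n^{-1}\to h$ in $B$ imply $gh=hg=\one$.

The map $a$ is also $\alpha$-H\"older with respect to $D$. Indeed, the identity $g^{-1}-h^{-1}=g^{-1}(h-g)h^{-1}$ shows that $\|g^{-1}\|\le2\|h^{-1}\|$ if $\|g-h\|\,\|h^{-1}\|\le1/2$. So $\|a(x)^{-1}\|$ is locally bounded, hence bounded on $X$, and the same identity gives the H\"older estimate for $a(x)^{-1}$.

Below, $C$ denotes constants that may change from line to line. They may depend on $\si$, on $a$ and on the chosen exponent $\rho$ or $\ee$, but never on points of $X$ or on lengths of orbit segments.

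Put $\theta=\alpha\lambda$. If $x,n,p$ are as in Definition~\ref{closing}, then
\begin{equation}\label{shadow}
D\big(a(\si^kx),a(\si^kp)\big)\le C\dist(x,\si^nx)^\alpha\,e^{-\theta\min(k,n-k)}\qquad(0\le k\le n).
\end{equation}
Condition \eqref{poc} and the cocycle identity allow us to go either way around a periodic orbit:
\begin{equation}\label{around}
a(k,q)=a(k-n,q)\qquad(\si^nq=q,\ k\in\mz).
\end{equation}

The sequence $s_n=\sup_x\ln|a(n,x)|$, $n\ge1$, is nonnegative and subadditive, so the \emph{growth rate} $r=\lim s_n/n\in[0,\infty)$ exists. Since $|g^{-1}|=|g|$, for each $\rho>r$ we have
\begin{equation}\label{apriori}
|a(n,x)|\le Ce^{\rho|n|}\qquad(n\in\mz,\ x\in X).
\end{equation}

\begin{theorem}\label{growth}
The growth rate $r$ is zero.
\end{theorem}

In view of \eqref{apriori}, this has the following consequence.

\begin{corollary}\label{subexp}
For every $\ee>0$ there is $C$ such that $|a(n,x)|\le Ce^{\ee|n|}$ for all $n\in\mz$ and $x\in X$.
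\end{corollary}

\section{Proof of Theorem \ref{growth}}\label{s3}

Fix $\rho>r$. On the middle part of an almost closed orbit, \eqref{apriori} can be improved by an exponential factor.

\begin{lemma}\label{middle}
Let $m\ge1$ and $\ell\ge5m$ be integers, and put $L=\ell-2m$. If $\dist(x,\si^\ell x)\le\delta_0$, then
$$|a(L,\si^mx)|\le Ce^{\rho L-m\min(\rho,\theta)}.$$
\end{lemma}

\begin{proof}
Let $p=\si^\ell p$ be given by the closing property, and put $y=\si^mx$, $q=\si^mp$. By \eqref{around}, \eqref{apriori} and $L\ge3m$,
$$|a(L,q)|=|a(-2m,q)|\le Ce^{2\rho m}\le Ce^{\rho L-\rho m}.$$
Now turn the product $a(L,y)$ into $a(L,q)$ by replacing one factor at a time, starting from the right. By \eqref{rules}, \eqref{shadow} and \eqref{apriori},
\begin{align*}
D\big(a(L,y),a(L,q)\big)
&\le\sum_{k=0}^{L-1}|a(L-k-1,\si^{k+1}y)|\;D\big(a(\si^ky),a(\si^kq)\big)\;|a(k,q)|\\
&\le Ce^{\rho L}\sum_{j=m}^{\ell-m-1}e^{-\theta\min(j,\ell-j)}\le Ce^{\rho L-\theta m}.
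\end{align*}
By the first inequality in \eqref{rules}, $|a(L,y)|$ is at most the sum of these two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Cover $X$ by $N$ sets of diameter at most $\delta_0$. Let $m\ge1$, $n=5Nm$ and $x\in X$. Two of the $N+1$ points
$$x,\ \si^{5m}x,\ \si^{10m}x,\ \ldots,\ \si^{n}x$$
lie in the same set. Write them as $\si^ix$ and $\si^{i+\ell}x$, where $\ell\ge5m$ and $0\le i\le n-\ell$. With $L=\ell-2m$ we have
$$a(n,x)=a(n-i-m-L,\si^{i+m+L}x)\cdot a(L,\si^{i+m}x)\cdot a(i+m,x).$$
The three lengths are positive and add up to $n$. Apply Lemma~\ref{middle} to the middle factor and \eqref{apriori} to the other two:
$$|a(n,x)|\le Ce^{\rho n-m\min(\rho,\theta)}.$$
Here $C$ does not depend on $x$ or $m$. Taking the supremum over $x$ and letting $m\to\infty$, we obtain
$$r\le\rho-\frac{\min(\rho,\theta)}{5N}.$$
This holds for every $\rho>r$ with the same $N$. Letting $\rho\to r$ gives $\min(r,\theta)\le0$, so $r=0$.
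\end{proof}

\section{Proof of the Main Theorem}\label{s4}

The next estimate is of a standard kind; compare the last section of \cite{Ka}. The use of \eqref{around} in its proof, which makes the point $z$ unnecessary, also appears in \cite[Lemma 3.3]{ZC}.

\begin{lemma}\label{return}
If $n>0$ and $\delta=\dist(x,\si^nx)\le\delta_0$, then $D(a(n,x),\one)\le C\delta^\alpha$.
\end{lemma}

\begin{proof}
Let $p=\si^np$ be given by the closing property. By \eqref{around} and Corollary~\ref{subexp} with $\ee=\theta/4$,
$$|a(k,p)|\le Ce^{\theta\min(k,n-k)/4}\qquad(0\le k\le n).$$
Put $u_k=a(k,p)^{-1}a(k,x)$, so that $u_0=\one$ and $u_n=a(n,x)$. For $0\le k<n$,
\begin{align*}
u_{k+1}&=a(k+1,p)^{-1}\,a(\si^kx)\,a(k,p)\,u_k,\\
u_k&=a(k+1,p)^{-1}\,a(\si^kp)\,a(k,p)\,u_k.
\end{align*}
Hence \eqref{rules} and \eqref{shadow} give
$$D(u_{k+1},u_k)\le\eta_k|u_k|,\qquad\text{where }\eta_k=C\delta^\alpha e^{-\theta\min(k,n-k)/2}.$$
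In particular $|u_{k+1}|\le(1+\eta_k)|u_k|$. Since $\sum_k\eta_k\le C\delta^\alpha\le C\delta_0^\alpha$, it follows that $|u_k|\le|\one|\exp(\sum_j\eta_j)\le C$ for all $k$. Therefore
$$D(u_n,u_0)\le\sum_{k=0}^{n-1}\eta_k|u_k|\le C\delta^\alpha,$$
as claimed.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $O=\{\si^nx_0:n\in\mz\}$ be a dense orbit, and define $t$ on $O$ by $t(\si^nx_0)=a(n,x_0)$. By \eqref{around} this is consistent even if $x_0$ is periodic. The cocycle identity gives $t(\si^nx)=a(n,x)t(x)$ for all $x\in O$ and $n\in\mz$.

Let $x,y\in O$ be distinct points with $\dist(x,y)\le\delta_0$. One of them is a forward iterate of the other, and $D(g,\one)=D(g^{-1},\one)$. So in either case Lemma~\ref{return} yields $D(t(y)t(x)^{-1},\one)\le C\dist(x,y)^\alpha$, and by \eqref{rules}
\begin{equation}\label{holder}
D(t(y),t(x))\le C\,|t(x)|\,\dist(x,y)^\alpha.
\end{equation}
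Choose a finite set $F\subset O$ that is $\delta_0$-dense in $X$. Using \eqref{holder} with $x\in F$, we get
$$|t(y)|\le(1+C\delta_0^\alpha)\max_{x\in F}|t(x)|\qquad(y\in O).$$
Thus $|t|$ is bounded on $O$. Consequently $D(t(y),t(x))\le C\dist(x,y)^\alpha$ for all $x,y\in O$: this follows from \eqref{holder} if $\dist(x,y)\le\delta_0$, and from boundedness otherwise.

Since $O$ is dense and $D$ is complete, $t$ extends to an $\alpha$-H\"older map $X\to B^\times$. The identity $t(\si x)=a(x)t(x)$ passes from $O$ to $X$ by continuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} L.~Backes, B.~Rilho Lemos, B.~Rocha,
\emph{Periodic approximation of Lyapunov exponents for cocycles admitting invariant holonomies},
arXiv:2608.23481 (2026).

\bibitem{BN} H.~Bercovici, V.~Nitica,
\emph{A Banach algebra version of the Livsic theorem},
Discrete Contin. Dyn. Syst. \textbf{4} (1998), 523--534.

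\bibitem{GG} G.~Ya.~Grabarnik, M.~Guysinsky,
\emph{Liv\v{s}ic theorem for Banach rings},
Discrete Contin. Dyn. Syst. \textbf{37} (2017). We refer to the preprint version, arXiv:1408.5639 (2014).

\bibitem{Ka} B.~Kalinin,
\emph{Liv\v{s}ic theorem for matrix cocycles},
Ann. of Math. \textbf{173} (2011), 1025--1042.

\bibitem{KS} B.~Kalinin, V.~Sadovskaya,
\emph{Periodic approximation of Lyapunov exponents for Banach cocycles},
Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1608.05757.

\bibitem{KM} A.~Karlsson, G.~A.~Margulis,
\emph{A multiplicative ergodic theorem and nonpositively curved spaces},
Comm. Math. Phys. \textbf{208} (1999), 107--123.

\bibitem{L1} A.~Liv\v{s}ic,
\emph{Homology properties of Y-systems},
Mat. Zametki \textbf{10} (1971), 555--564.

\bibitem{L2} A.~Liv\v{s}ic,
\emph{Cohomology of dynamical systems},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 1296--1320.

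\bibitem{LW} R.~de la Llave, A.~Windsor,
\emph{Liv\v{s}ic theorems for non-commutative groups including diffeomorphism groups and results on the existence of conformal structures for Anosov systems},
Ergodic Theory Dynam. Systems \textbf{30} (2010), 1055--1100.

\bibitem{PW} M.~Pollicott, C.~P.~Walkden,
\emph{Liv\v{s}ic theorems for connected Lie groups},
Trans. Amer. Math. Soc. \textbf{353} (2001), 2879--2895.

\bibitem{S} S.~J.~Schreiber,
\emph{On growth rates of subadditive functions for semiflows},
J. Differential Equations \textbf{148} (1998), 334--350.

\bibitem{ZC} R.~Zou, Y.~Cao,
\emph{Liv\v{s}ic theorems for Banach cocycles: existence and regularity},
arXiv:2004.00928 (2020).

\end{thebibliography}

\end{document}
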